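\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bC{\mathbb{C}}
\def\bN{\mathbb{N}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cU{\mathcal{U}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\lb{\mathrm{lb}}
\def\ran{\mathrm{ran}}

\begin{document}

\centerline{\LARGE A short proof of the convexity criteria for}
\medskip
\centerline{\LARGE the Pusz--Woronowicz functional calculus}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\medskip

\begin{abstract}
Hiai, Ueda and Wada characterized the homogeneous Borel functions with values in
$(-\infty,\infty]$ whose Pusz--Woronowicz functional calculus is jointly convex. We give a short
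proof of their theorem from the spectral theorem. It rests on an inequality for dilations along an
arbitrary line in the quadrant, and on the fact that a convex function on $[0,1]$ is operator convex
as soon as it is so on $(0,1)$. Two of the original conditions need a proviso in one degenerate
case, which we identify. The same inequality also yields a short proof of the approximation theorem
for extended operator convex perspectives.
\end{abstract}

{\baselineskip10pt
\tableofcontents
}

\section{Introduction}\label{Sec-1}

A homogeneous function $\phi(x,y)$ on $[0,\infty)^2$ can be applied to two positive operators $A,B$
even when they do not commute. Following Pusz and Woronowicz \cite{PW1}, one writes $A=T^*XT$ and
$B=T^*YT$, where $X,Y\ge0$ commute and $T$ has dense range, and puts
\[
\phi(A,B):=T^*\phi(X,Y)T.
\]
Hatano and Ueda \cite{HU} showed that this \emph{PW-functional calculus} contains the operator
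connections of Kubo and Ando \cite{KA} and the operator perspectives of \cite{Ef,ENG}. The link
between its joint convexity and operator convexity in one variable goes back to \cite{PW2}, and an
operator version for locally bounded $\phi$ is \cite[Theorem 9]{HU}.

Important functions such as $x\log(x/y)$ and $x^2/y$ take the value $\infty$ on the boundary. Hiai,
Ueda and Wada \cite{HUW} extended the calculus to all homogeneous Borel functions
$\phi:[0,\infty)^2\to(-\infty,\infty]$ that are locally bounded from below. Their main theorem,
\cite[Theorem 4.9]{HUW}, lists seven equivalent forms of joint convexity. (We always refer to the
arXiv version of May 2021.) Recent work such as \cite{Ok} quotes this theorem, and we know of no
other proof in the same generality.

The proof in \cite{HUW} uses an extended Jensen inequality, an isometry relating the canonical
representations of two pairs, a direct sum formula for the calculus, unitary dilations as in
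\cite{HP}, and a family of auxiliary homogeneous functions. It also uses a structure theorem for
extended operator convex functions \cite[Theorem 3.7]{HUW}. That theorem is obtained from a
semicontinuity lemma, an eigenvalue expansion, a case analysis of the boundary values and a separate
approximation of the jumps.

This note has two aims.

(1)\enspace
We prove the theorem (Theorem \ref{T-4.3}) from two short statements. Lemma \ref{L-4.4} says that if
$\phi$ is operator convex along a line and the joint spectrum of $(X,Y)$ lies on that line, then
dropping the density of the range of $T$ turns the formula above into an inequality. Joint
convexity, the transformer inequality and the passage from one line to another are all instances of
it. Proposition \ref{P-3.1} adds the endpoints of an interval. There we split off the eigenvectors
belonging to the endpoints, after which one application of Fatou's lemma covers finite, infinite and
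discontinuous boundary values together. No result of \cite{HUW} is assumed. Two of the seven
conditions need a proviso, without which the theorem is false for functions that are finite only on
one coordinate axis; see Remark \ref{R-4.5}.

(2)\enspace
We deduce from the same inequality the main result on perspectives, \cite[Theorem 7.7]{HUW}, together
with the semicontinuity behind it. This bypasses the continuity theory of \cite[\S6]{HUW}.

Several ingredients are borrowed. Lemma \ref{L-4.2} is due to Pusz and Woronowicz for locally bounded
$\phi$. Averaging over a reflection is the classical proof of Davis's compression inequality
\cite{Da}. Comparing a pair with its commuting dilations is the idea of Matsumoto's reverse tests
\cite{Ma}, and an inequality of this kind is derived from \cite{HUW} in \cite[\S3]{Ok}; here it is
the starting point. In \S\ref{Sec-3}, the test with $2\times2$ matrices simplifies that of
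\cite[Lemma 3.8]{HUW}, while the one-point case and the inclusion of kernels appear in
\cite[Example 3.6 and Remark 3.9]{HUW}. Shrinking towards an interior point is a standard device of
convex analysis.

Section \ref{Sec-2} fixes the notation, and Section \ref{Sec-3} deals with endpoints. Section
\ref{Sec-4} constructs the calculus and proves the convexity criteria. Section \ref{Sec-5}, which is
not needed for them, treats perspectives.

\section{Preliminary on extended values}\label{Sec-2}

We write $B(\cH)_+$ for the bounded positive operators on a Hilbert space $\cH$, and $B(\cH)_J$ for
the bounded self-adjoint operators with spectrum in an interval $J$. By convention,
$0\cdot\infty=0$.

As in \cite{HUW}, $\widehat{B(\cH)}_\lb$ is the set of additive, positively homogeneous and lower
semicontinuous maps $m$ from the positive normal functionals $B(\cH)_*^+$ to $(-\infty,\infty]$ such
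that $m(\rho)\ge-c\rho(I)$ for some constant $c$. Sums and order are pointwise, and
$(C^*mC)(\rho):=m(\rho(C^*\cdot\,C))$ for a bounded operator $C:\cK\to\cH$. With
$\omega_\xi:=\<\,\cdot\,\xi,\xi\>$ we put
\[
m[\xi]:=m(\omega_\xi),\qquad\mbox{so that}\quad(C^*mC)[\xi]=m[C\xi].
\]

If $E$ is a spectral measure and a Borel function $h$ is bounded from below on its support, then
$\rho\mapsto\int h\,d\rho(E(\cdot))$ belongs to $\widehat{B(\cH)}_\lb$, being the increasing limit
of the bounded operators $\int(h\wedge n)\,dE$. This defines $f(X)$ for self-adjoint $X$, and
$\phi(X,Y)$ for commuting $X,Y$, when $f$ and $\phi$ are Borel and locally bounded from below. For a
unitary $U$ and for direct sums, the spectral theorem gives
\begin{equation}\label{F-2.1}
f(U^*XU)[\xi]=f(X)[U\xi],\qquad
f(X_1\oplus X_2)[\xi_1\oplus\xi_2]=f(X_1)[\xi_1]+f(X_2)[\xi_2].
\end{equation}

Every $m$ below is built from such integrals by sums, positive multiples and $m\mapsto C^*mC$. Each
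$\rho\in B(\cH)_*^+$ has the form $\sum_k\omega_{\xi_k}$ with $\sum_k\|\xi_k\|^2<\infty$, and then
$m(\rho)=\sum_km[\xi_k]$ by monotone convergence. Hence it is enough to check identities and
inequalities on vectors.

\begin{definition}\label{D-2.1}\rm
A Borel function $f:J\to(-\infty,\infty]$, locally bounded from below, is \emph{operator convex} if
\[
f((1-\lambda)X_1+\lambda X_2)\le(1-\lambda)f(X_1)+\lambda f(X_2)
\]
for all $\cH$, all $X_1,X_2\in B(\cH)_J$ and all $\lambda\in(0,1)$.
\end{definition}

The case $\cH=\bC$ is ordinary convexity. If $g:[0,1]\to(-\infty,\infty]$ is convex on $[0,1)$, then
$g(1^-):=\lim_{t\nearrow1}g(t)$ exists in $(-\infty,\infty]$, and
\begin{equation}\label{F-2.2}
\mbox{$g$ is convex on $[0,1]$}\iff
\mbox{$g(1)\ge g(1^-)$, or $g\equiv\infty$ on $[0,1)$}.
\end{equation}
Indeed, the case $g\equiv\infty$ on $[0,1)$ is trivial. Otherwise, for ``$\Rightarrow$'' take $s<1$
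with $g(s)<\infty$ and let $u\nearrow1$ in the convexity inequality for $s<u<1$. For
``$\Leftarrow$'' let $t\nearrow1$ in the convexity inequality for arbitrary $s<u<t<1$.

\section{Operator convexity at the endpoints}\label{Sec-3}

A convex function $g:[0,1]\to(-\infty,\infty]$ is automatically Borel and bounded from below. The
next proposition is all that we need about extended operator convex functions.

\begin{proposition}\label{P-3.1}
If $g:[0,1]\to(-\infty,\infty]$ is convex on $[0,1]$ and operator convex on $(0,1)$, then it is
operator convex on $[0,1]$.
\end{proposition}

We begin with a lemma.

\begin{lemma}\label{L-3.2}
An operator convex function $g$ on $(0,1)$ that is finite at two points is finite everywhere.
\end{lemma}

\begin{proof}
Let $g$ be finite at $a\ne b$, and let $c\in(0,1)$. Put
\[
X:=\begin{bmatrix}a&0\\0&c\end{bmatrix},\qquad
Y:={1\over2}\begin{bmatrix}a+b&a-b\\a-b&a+b\end{bmatrix},\qquad
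e:=\begin{bmatrix}1\\0\end{bmatrix}.
\]
Since $Xe=ae$ and $Y$ has eigenvalues $a,b$, both $g(X)[e]$ and $g(Y)[e]$ are finite. Hence so is
$g(Z_s)[e]$, where $Z_s:=(1-s)X+sY$ and $0<s<1$. As $Z_s$ is not diagonal, neither of its
eigenvectors is orthogonal to $e$, so $g$ is finite at both eigenvalues. One of them tends to $c$ as
$s\searrow0$. Thus the interval on which $g$ is finite is dense in $(0,1)$, and therefore equals
$(0,1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-3.1}]
Let $R=(1-\lambda)R_1+\lambda R_2$ with $R_1,R_2\in B(\cH)_{[0,1]}$ and $0<\lambda<1$. We must show
that
\begin{equation}\label{F-3.1}
g(R)[\xi]\le(1-\lambda)g(R_1)[\xi]+\lambda g(R_2)[\xi],\qquad\xi\in\cH.
\end{equation}
Suppose first that $g=\infty$ off a single point $t_0$. If the right-hand side is finite, then
$R_1\xi=R_2\xi=t_0\xi$. So $R\xi=t_0\xi$, and equality holds. In every other case, convexity and
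Lemma \ref{L-3.2} show that $g$ is finite, hence continuous, on $(0,1)$.

By positivity, $\ker R\subseteq\ker R_i$ and $\ker(I-R)\subseteq\ker(I-R_i)$. Thus
$\cN:=\ker R\oplus\ker(I-R)$ reduces $R,R_1,R_2$, and the three operators agree on $\cN$. By
\eqref{F-2.1} we may restrict them to $\cN^\perp$, and so assume that the spectral measure of $R$ is
carried by $(0,1)$.

For $0<\eps<1$, the function $g_\eps(t):=g((1-\eps)t+\eps/2)$ is operator convex on $[0,1]$, because
its argument stays in $(0,1)$. Moreover,
\[
\inf g\le g_\eps\le(1-\eps)g+\eps g(1/2)\ \ \mbox{on $[0,1]$},\qquad
g_\eps\to g\ \ \mbox{pointwise on $(0,1)$}
\]
as $\eps\searrow0$. Fatou's lemma now gives
\begin{align*}
g(R)[\xi]\le\liminf_{\eps\searrow0}g_\eps(R)[\xi]
&\le\liminf_{\eps\searrow0}\bigl((1-\lambda)g_\eps(R_1)[\xi]+\lambda g_\eps(R_2)[\xi]\bigr)\\
&\le(1-\lambda)g(R_1)[\xi]+\lambda g(R_2)[\xi].\qedhere
\end{align*}
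\end{proof}

\section{Pusz--Woronowicz functional calculus}\label{Sec-4}

In this section $\phi:[0,\infty)^2\to(-\infty,\infty]$ is a Borel function that is locally bounded
from below and satisfies $\phi(\lambda x,\lambda y)=\lambda\phi(x,y)$ for $\lambda\ge0$. We put
\[
g(t):=\phi(t,1-t),\qquad t\in[0,1].
\]

\begin{definition}\label{D-4.1}\rm
A \emph{representation} of a pair $A,B\in B(\cH)_+$ is a triple $(T,X,Y)$, where $T:\cH\to\cK$ is
bounded with dense range, $X,Y\in B(\cK)_+$ commute, $A=T^*XT$ and $B=T^*YT$. The
\emph{PW-functional calculus} is $\phi(A,B):=T^*\phi(X,Y)T$, that is,
\begin{equation}\label{F-4.1}
\phi(A,B)[\xi]=\phi(X,Y)[T\xi],\qquad\xi\in\cH.
\end{equation}
\end{definition}

For completeness we check that this makes sense.

\begin{lemma}\label{L-4.2}{\rm(cf.~\cite[Theorems 1.1 and 1.2]{PW1})}\enspace
Every pair has a representation of the form $(T,R,I-R)$, and the right-hand side of \eqref{F-4.1} is
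the same for all representations.
\end{lemma}

\begin{proof}
Let $T$ be $(A+B)^{1/2}$, regarded as a map into the closure of its range. Since $0\le A\le T^*T$,
the form $(T\xi,T\eta)\mapsto\<A\xi,\eta\>$ is given by an operator $0\le R\le I$. Then $(T,R,I-R)$
is a representation.

Let $(T',X,Y)$ be another one. On $\cK_0:=\overline\ran(X+Y)$ let $R_0$ be the function $x/(x+y)$ of
$(X,Y)$, and put $T_0:=(X+Y)^{1/2}T':\cH\to\cK_0$. Then $(T_0,R_0,I-R_0)$ is a representation. Since
$\phi(0,0)=0$ and $\phi(x,y)=(x+y)g(x/(x+y))$ elsewhere, we have
$\phi(X,Y)[T'\xi]=g(R_0)[T_0\xi]$. As $T_0^*T_0=A+B=T^*T$, there is a unitary $U$ with $UT=T_0$, and
$T_0^*R_0T_0=A=T^*RT$ gives $U^*R_0U=R$. Hence $g(R_0)[T_0\xi]=g(R)[T\xi]$.
\end{proof}

In \cite[Definition 4.1]{HUW} the calculus is specified by two postulates: it is the usual one on
commuting pairs, and $\phi(C^*AC,C^*BC)=C^*\phi(A,B)C$ whenever
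$\overline\ran(A+B)\subseteq\overline\ran\,C$. Applied to a representation, they force
\eqref{F-4.1}, so the two definitions agree. Replacing $T$ by $\sqrt\lambda\,T$ shows that
$\phi(\lambda A,\lambda B)=\lambda\phi(A,B)$ for $\lambda>0$. Therefore joint convexity and joint
subadditivity are the same property on any convex cone of pairs.

We can now state the main theorem.

\begin{theorem}\label{T-4.3}{\rm(\cite[Theorem 4.9]{HUW})}\enspace
With $\cH$ and $\cK$ ranging over all Hilbert spaces, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\phi(A,B)$ is jointly convex, or equivalently, for all $A_i,B_i\in B(\cH)_+$,
\begin{equation}\label{F-4.2}
\phi(A_1+A_2,B_1+B_2)\le\phi(A_1,B_1)+\phi(A_2,B_2);
\end{equation}
\item[\rm(ii)] $\phi(C^*AC,C^*BC)\le C^*\phi(A,B)C$ for all $A,B\in B(\cH)_+$ and all bounded
$C:\cK\to\cH$;
\item[\rm(iii)] the inequality in {\rm(ii)} holds whenever $C$ is an isometry;
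\item[\rm(iv)] $\phi(t,1-t)$ is operator convex on $[0,1]$;
\item[\rm(iv$'$)] $\phi(1-t,t)$ is operator convex on $[0,1]$;
\item[\rm(v)] $\phi(t,1)$ is operator convex on $[0,\infty)$ and, unless it is identically $\infty$,
\[
\phi(1,0)\ge\lim_{t\to\infty}{\phi(t,1)\over t}\ \Bigl(=\lim_{t\nearrow1}\phi(t,1-t)\Bigr);
\]
\item[\rm(v$'$)] $\phi(1,t)$ is operator convex on $[0,\infty)$ and, unless it is identically
$\infty$,
\[
\phi(0,1)\ge\lim_{t\to\infty}{\phi(1,t)\over t}\ \Bigl(=\lim_{t\nearrow1}\phi(1-t,t)\Bigr).
\]
\end{itemize}
\end{theorem}

The limits in (v) exist because $\phi(t,1)$ is convex, and they agree because
\begin{equation}\label{F-4.3}
\phi(t,1)=(t+1)\,g\Bigl({t\over t+1}\Bigr),\qquad t\ge0.
\end{equation}
The same applies to (v$'$).

By a \emph{line} we mean an affine map $\ell=(\ell_1,\ell_2)$ from an interval $J$ into
$[0,\infty)^2$. For $X\in B(\cK)_J$ we write $\ell(X)$ for the commuting pair
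$(\ell_1(X),\ell_2(X))$, and $T^*\ell(X)T$ for the pair $(T^*\ell_1(X)T,T^*\ell_2(X)T)$. Note that
$\phi(\ell(X))=(\phi\circ\ell)(X)$. A representation \emph{on $\ell$} is one of the form
$(T,\ell(X))$.

\begin{lemma}\label{L-4.4}
Let $\ell$ be a line such that $f:=\phi\circ\ell$ is operator convex on $J$. For every
$X\in B(\cK)_J$ and every bounded $T:\cH\to\cK$, with dense range or not,
\begin{equation}\label{F-4.4}
\phi(T^*\ell(X)T)[\xi]\le f(X)[T\xi],\qquad\xi\in\cH.
\end{equation}
Consequently, \eqref{F-4.2} holds whenever $(A_1,B_1)$ and $(A_2,B_2)$ have representations on
$\ell$.
\end{lemma}

\begin{proof}
Let $P$ be the projection onto $\cK_0:=\overline\ran\,T$, and put $U:=2P-I$. Let $X_0$ be the
compression of $X$ to $\cK_0$; its spectrum lies in $J$. Since $\ell$ is affine,
$(T:\cH\to\cK_0,\ell(X_0))$ is a representation of $T^*\ell(X)T$. The operator $(X+UXU)/2$ is
reduced by $\cK_0$ and equals $X_0$ there, and $U$ fixes $T\xi$. Hence \eqref{F-4.1} and
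\eqref{F-2.1} give
\begin{align*}
\phi(T^*\ell(X)T)[\xi]&=f(X_0)[T\xi]=f\Bigl({X+UXU\over2}\Bigr)[T\xi]\\
&\le{f(X)[T\xi]+f(X)[UT\xi]\over2}=f(X)[T\xi].
\end{align*}
If $(T_i,\ell(X_i))$ represents $(A_i,B_i)$, apply this to $X:=X_1\oplus X_2$ and
$T\xi:=T_1\xi\oplus T_2\xi$. Then $T^*\ell(X)T=(A_1+A_2,B_1+B_2)$, while
$f(X)[T\xi]=\phi(A_1,B_1)[\xi]+\phi(A_2,B_2)[\xi]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-4.3}]
(iv)$\implies$(i) and (ii).\enspace
Every pair $(A,B)$ has a representation $(T,R,I-R)$ on the line $(t,1-t)$, so Lemma \ref{L-4.4}
gives (i). Applying \eqref{F-4.4} to $TC$ gives (ii):
\[
\phi(C^*AC,C^*BC)[\xi]\le g(R)[TC\xi]=\phi(A,B)[C\xi].
\]

(ii)$\implies$(iii) is clear.

(i) or (iii)$\implies$(iv) and (v).\enspace
Either hypothesis makes $\phi\circ\ell$ operator convex for every line $\ell$. Indeed, apply (i) to
the pairs $\ell(X_1)$ and $\ell(X_2)$, or apply (iii) to the pair $\ell(X_1\oplus X_2)$ and the
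isometry $\xi\mapsto\sqrt{1-\lambda}\,\xi\oplus\sqrt\lambda\,\xi$. The lines $(t,1-t)$ and $(t,1)$
give (iv) and the first half of (v). Since $g$ is convex on $[0,1]$, the second half follows from
\eqref{F-2.2} and \eqref{F-4.3}.

(v)$\implies$(iv).\enspace
A pair with $B$ invertible has the representation $(B^{1/2},B^{-1/2}AB^{-1/2},I)$ on the line
$(t,1)$. By Lemma \ref{L-4.4}, $\phi(A,B)$ is jointly convex on such pairs. They include $(R,I-R)$
for all $R\in B(\cH)_{[0,1)}$, so $g$ is operator convex on $[0,1)$. By \eqref{F-2.2} and
\eqref{F-4.3} it is convex on $[0,1]$, and Proposition \ref{P-3.1} gives (iv).

Finally, (iv)$\iff$(iv$'$) is the substitution $t\mapsto1-t$, and (iv$'$)$\iff$(v$'$) is
(iv)$\iff$(v) for the function $\phi(y,x)$.
\end{proof}

\begin{remark}\label{R-4.5}\rm
The clauses beginning with ``unless'' are absent from \cite[Theorem 4.9]{HUW}, and they cannot be
omitted. For a real number $c$, let
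\[
\phi(x,0):=cx,\qquad\phi(x,y):=\infty\quad(y>0).
\]
Then $g$ is finite only at $1$, so (iv) holds by Proposition \ref{P-3.1}. However,
$\phi(1,0)=c<\infty=\lim_{t\to\infty}\phi(t,1)/t$. These are the only functions for which the clause
changes (v), and their transposes are the only ones for which it changes (v$'$). For every other
$\phi$, Theorem \ref{T-4.3} is exactly the statement in \cite{HUW}.
\end{remark}

\section{Extended operator convex perspectives}\label{Sec-5}

Let $f$ be a real-valued operator convex function on $(0,\infty)$. Its perspective $\phi_f$ is the
homogeneous function determined by
\[
\phi_f(x,y):=yf(x/y)\ \ (x,y>0),\qquad
\phi_f(0,1):=\lim_{t\searrow0}f(t),\qquad
\phi_f(1,0):=\lim_{t\to\infty}{f(t)\over t}.
\]
The function $g(t):=\phi_f(t,1-t)$ is continuous from $[0,1]$ to $(-\infty,\infty]$. Invertible
pairs have representations on the line $(t,1)$, $t>0$, so Lemma \ref{L-4.4} shows that $g$ is
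operator convex on $(0,1)$. By continuity it is convex on $[0,1]$. Proposition \ref{P-3.1} then
shows that $\phi_f$ satisfies the conditions of Theorem \ref{T-4.3}.

Part (1) of the next theorem is \cite[Theorem 7.5]{HUW}, in the stronger form that is obtained in
\cite[\S9]{HUW} from integral and variational formulas. See \cite[Theorem 3.1]{Br} for the analogue
in one variable, and \cite{Ok} for completely positive maps. Part (2) is \cite[Theorem 7.7]{HUW}.

\begin{theorem}\label{T-5.1}
Let $A,B,A_n,B_n,X_n\in B(\cH)_+$ $(n\in\bN)$ and $\rho\in B(\cH)_*^+$.
\begin{itemize}
\item[\rm(1)] If $A_n\to A$ and $B_n\to B$ in the weak operator topology, then
\[
\phi_f(A,B)(\rho)\le\liminf_{n\to\infty}\phi_f(A_n,B_n)(\rho).
\]
\item[\rm(2)] If $X_n\to0$ strongly, then
\[
\phi_f(A,B)(\rho)=\lim_{n\to\infty}\phi_f(A+X_n,B+X_n)(\rho).
\]
The sequence on the right increases if $f(1)=0$ and $X_n$ decreases.
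\end{itemize}
\end{theorem}

\begin{proof}
(1)\enspace
Choose representations $(T_n:\cH\to\cK_n,R_n,I-R_n)$ of $(A_n,B_n)$. The numbers
$\|T_n\|^2=\|A_n+B_n\|$ are bounded by the uniform boundedness principle. Hence
$\phi_f(A_n,B_n)[\xi]\ge-c\|\xi\|^2$ with $c$ independent of $n$, and Fatou's lemma for series
reduces the claim to $\rho=\omega_\xi$. Passing to a subsequence, we may assume that
$\phi_f(A_n,B_n)[\xi]=g(R_n)[T_n\xi]$ has a limit $L\in(-\infty,\infty]$.

Fix a free ultrafilter $\cU$ on $\bN$. Let $\cK$ be the ultraproduct of the $\cK_n$, that is, the
separated completion of the bounded sequences $(\eta_n)$, $\eta_n\in\cK_n$, for the form
$\lim_\cU\<\eta_n,\zeta_n\>$. Define $T\eta:=(T_n\eta)$ and $R(\eta_n):=(R_n\eta_n)$. Then
$0\le R\le I$, $T^*RT=A$ and $T^*(I-R)T=B$. The identity
\[
h(R)[T\xi]=\lim_\cU h(R_n)[T_n\xi]
\]
holds for real polynomials $h$, and hence for all real continuous $h$ on $[0,1]$. Taking
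$h=g\wedge k$ and letting $k\to\infty$, we obtain $g(R)[T\xi]\le L$. By \eqref{F-4.4},
$\phi_f(A,B)[\xi]\le g(R)[T\xi]\le L$.

(2)\enspace
For $X\ge0$ we have $\phi_f(X,X)=f(1)X$, so \eqref{F-4.2} gives
\begin{equation}\label{F-5.1}
\phi_f(A+X,B+X)\le\phi_f(A,B)+f(1)X.
\end{equation}
Since $\rho(X_n)\to0$, the upper limit in (2) is at most $\phi_f(A,B)(\rho)$. By (1), the lower limit
is at least this value. For the last assertion, apply \eqref{F-5.1} to the pair
$(A+X_{n+1},B+X_{n+1})$ with $X=X_n-X_{n+1}$.
\end{proof}

\end{document}
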